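\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bi}{\bfseries\itshape}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cd}{,\dots,}
\newcommand{\cn}{\colon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{Co}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[The Sharp Constant for Approximately Convex Sets]{The Sharp
Bound on the Convex Hull of an Approximately Convex Set for Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a subset $A$ of a normed space {\bi approximately convex\/} iff
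every midpoint of two of its points lies within distance $1$ of $A$.
We show that for every norm on $\R^n$, $n\ge2$, the convex hull of
such a set lies within distance
$[\log_2(n-1)]+1+(n-1)/2^{[\log_2(n-1)]}$ of $A$.  This is best
possible for every norm.  Dilworth, Howard and Roberts had obtained
this bound for Euclidean norms and in the plane, and a larger one in
general.

We also study the case of equality.  It occurs for a compact set if
the unit ball has a vertex, and for smooth or strictly convex norms in
dimension $n\ge3$ it occurs for a bounded set only then.  In
particular Euclidean space of dimension $n\ge3$ has no bounded
extremal set, which answers a question of the same authors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that a subset $A$ of an $n$-dimensional real normed space $X$
nearly contains the midpoints of all pairs of its points.  How far
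from $A$ can a point of the convex hull $\conv(A)$ be?  The answer is
expressed by the numbers $\kappa(0):=0$ and
$$
\kappa(n):=[\log_2n]+1+\frac{n}{2^{[\log_2n]}}\qquad(n\ge1),
$$
where $[\,\cdot\,]$ denotes the integer part.  Our main result gives
the exact constant and shows that it does not depend on the norm.

\begin{theorem}\label{main}
Let $X$ be a normed space of dimension $n\ge2$, let $\delta\ge0$, and
let $A\subseteq X$ satisfy
$$
\dist\Bigl(\frac{a+b}{2},A\Bigr)\le\delta\quad\text{for all }a,b\in A.
$$
Then
$$
\dist(z,A)\le\kappa(n-1)\,\delta\quad\text{for all }z\in\conv(A).
$$
In no space $X$ can $\kappa(n-1)$ be replaced by a smaller number.
\end{theorem}

With $d_H$ the Hausdorff distance, this says that the least constant
$C_X$ in the inequality
$$
d_H(\conv(A),A)\le C_X\,d_H\Bigl(\frac12(A+A),A\Bigr)
$$
is $C_X=\kappa(n-1)$.  (On the line $C_X=1$, as one sees from the
midpoint of a gap in $A$.)

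Dilworth, Howard and Roberts~\cite[Thm~1]{DHR1} proved
$$
\kappa(n-1)\le C_X\le\kappa(n),
$$
improving the bound $2\lceil\log_2(n+1)\rceil$ which they trace to
Casini and Papini~\cite{CP}.  They showed that $C_X=\kappa(n-1)$ when
$X$ is Euclidean and when $n=2$, by arguments special to those two
cases.  Thus the sharpness in Theorem~\ref{main} is theirs, and the
new part is the upper bound.  Their later
papers~\cite{DHR2,DHR3,DHR4} treat diameters and other notions of
approximate convexity.  We know of no earlier improvement of the bound
$\kappa(n)$ for general norms, and it is the one applied to the
supremum norm in the recent paper~\cite{EH}.

To discuss equality we normalize $\delta=1$ and use the terminology
of~\cite{DHR1}.

\begin{defn}
A nonempty set $A\subseteq X$ is {\bi approximately convex\/} iff
$\dist(\frac12(a+b),A)\le1$ whenever $a,b\in A$.  A real function $f$
on a convex set is {\bi approximately convex\/} iff
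$f(\frac12(x+y))\le\frac12(f(x)+f(y))+1$ for all $x,y$ in its domain.
\end{defn}

\begin{defn}
For $w\ne0$ let $N(w):=\{\lambda\in X^*:\|\lambda\|=1,\
\lambda(w)=\|w\|\}$ be the set of functionals norming $w$.  The norm
is {\bi smooth\/} iff each $N(w)$ is a single point.  A unit vector
$u$ is a {\bi vertex\/} of the unit ball iff $N(u)$ has affine
dimension $n-1$.
\end{defn}

In~\cite[Remark~3.13]{DHR1} there is an approximately convex set of
seven points in the Euclidean plane with $d_H(\conv(A),A)=\kappa(1)$,
and the existence of such extremal sets in higher dimensions is left
open.  Our second theorem settles this.

\begin{theorem}\label{equality}
Let $X$ be a normed space of dimension $n\ge2$.
\begin{enumerate}
\item\label{eq-unbd} There is a closed unbounded approximately convex
set $A\subset X$ with $d_H(\conv(A),A)=\kappa(n-1)$.
\item\label{eq-vertex} If the unit ball has a vertex, there is a
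compact approximately convex set with the same property.
\item\label{eq-strict} Let $n\ge3$, let the norm be smooth or strictly
convex, and assume the unit ball has no vertex.  If $A$ is
approximately convex then $\dist(z,A)<\kappa(n-1)$ for every
$z\in\conv(A)$.  If $A$ is also bounded then
$d_H(\conv(A),A)<\kappa(n-1)$.
\end{enumerate}
\end{theorem}

For example, when $n\ge3$ the space $\ell_p^n$ contains a bounded
extremal set if and only if $p=1$ or $p=\infty$.  We do not decide
whether bounded extremal sets exist for norms that have no vertex and
are neither smooth nor strictly convex.
\medskip

Here is an outline of the proofs.  The bound $\kappa(n)$ comes from
Carath\'eodory's Theorem and the approximate convexity of
$f=\dist(\cdot,A)$, and it cannot be lowered for approximately convex
functions in general.  In \S\ref{sec:dyadic} we place a given point
$z\in\conv(A)$ in a parallelepiped, a weighted sum of at most $n$
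segments with endpoints in $A$.  When there are $n$ segments, $f$ is
at most $\kappa(n-1)$ on its boundary.  In \S\ref{sec:deform} we use
that $f$ is a distance function.  Each segment can be deformed,
essentially within $\{f\le2\}$, to a path that lies essentially within
$\{f\le1\}$.  This carries the whole parallelepiped into
$\{f\le\kappa(n)-1\}$ while its boundary stays in
$\{f\le\kappa(n-1)\}$, up to arbitrarily small errors.  In
\S\ref{sec:upper} the Brouwer degree shows that $z$ lies in one of
these two sets, and $\kappa(n)-1\le\kappa(n-1)$.

That connectedness can save one point in Carath\'eodory's Theorem goes
back to Fenchel; see~\cite{HR,BK}.  It is used
in~\cite[Thm~3.3]{DHR1} to get the bound $\kappa(n-1)$ for sets with
at most $n$ components.  A related topological argument, showing that
sums of $n$ continua have interior points, appears in~\cite{BJJ}.

The extremal sets of Theorem~\ref{equality} are built in
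\S\ref{sec:extremal} from the Lipschitz functions of \S\ref{sec:lip},
and part~(\ref{eq-strict}) is proved in \S\ref{sec:strict}.  An
example in \S\ref{sec:example} shows that Theorem~\ref{main} needs the
symmetry of the unit ball.  Results of~\cite{DHR1} are numbered as in
the arXiv version.

\section{Approximately Convex Functions}

\subsection{Bounds from dyadic partitions}\label{sec:dyadic}

We extend $\kappa$ to real $x\ge0$ by
\begin{equation}\label{kappa-sum}
\kappa(x)=\sum_{l=0}^\infty\min\{1,x/2^l\},
\end{equation}
which agrees with the earlier definition at the integers.  This
function is concave and strictly increasing, and
$\kappa(x)=1+\kappa(x/2)$ for $x\ge1$.  Hence
\begin{equation}\label{kappa-rec}
1+\frac{\kappa(k')+\kappa(k'')}{2}\le\kappa(k'+k'')
\quad\text{if }k'+k''\ge1.
\end{equation}
Since $\kappa(1)=2$, $\kappa(2)=3$ and $\kappa(3)=7/2$, concavity also
gives
\begin{equation}\label{kappa-gap}
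\kappa(n)-1\le\kappa(n-1)\quad\text{for }n\ge2,
\text{ with strict inequality for }n\ge3.
\end{equation}

The following bound on a segment is known
(cf.~\cite[Prop.~2.25]{DHR1}).

\begin{lemma}\label{segment}
Let $f$ be continuous and approximately convex on $[a,b]$, with
$f(a),f(b)\le0$.  If $l\ge0$ and $t\in[0,1]\cap2^{-l}\Z$, then
$f(a+t(b-a))\le2-2^{1-l}$.  In particular $f\le2$ on $[a,b]$.
\end{lemma}

\begin{proof}
The case $l=0$ is the hypothesis.  For $l\ge1$ the point is the
midpoint of an endpoint and a point with parameter in $2^{1-l}\Z$.  By
induction its value is at most $1+\frac12(2-2^{2-l})=2-2^{1-l}$.
\end{proof}

The next result repeats the halving of weights used
in~\cite[Thm~2.3]{DHR1}, but stops as soon as only segments remain.

\begin{prop}\label{decomp}
Let $f\cn X\to\R$ be approximately convex, let $k\ge1$, and let
$a_0\cd a_k$ be points at which $f\le0$.  Let
$z=\sum_{i=0}^k\alpha_ia_i$ be a convex combination with all
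$\alpha_i>0$.  Then there are a number $D\ge0$ and a map
$$
\Phi(x_1\cd x_k)=w+\sum_{j=1}^k\beta_jx_j,\qquad
w\in X,\quad\beta_j>0,\quad\sum_{j=1}^k\beta_j\le1,
$$
with the following properties.
\begin{enumerate}
\item\label{d-z} $z=\Phi(y_1\cd y_k)$ for some $y_j\in[a_{j-1},a_j]$.
\item\label{d-f} $f(\Phi(x_1\cd x_k))\le D+\sum_j\beta_jf(x_j)$ for
all $x_1\cd x_k\in X$.
\item\label{d-two} $D+2\sum_{j\in S}\beta_j\le\kappa(\#S)$ whenever
$S\subseteq\{1\cd k\}$ omits at most one index.
\item\label{d-one} $D+\sum_{j=1}^k\beta_j\le\kappa(k)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $s_0=0$ and $s_j=\alpha_0+\dots+\alpha_{j-1}$ for $1\le j\le k+1$.
Let $q$ be the step function on $[0,1)$ equal to $a_j$ on
$[s_j,s_{j+1})$, so that $z=\int_0^1q$.  We call the distinct points
$s_1\cd s_k$ the {\bi jumps}.  All dyadic intervals below have the
form $[i2^{-l},(i+1)2^{-l})$, and $|J|$ is the length of $J$.

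Starting from $[0,1)$, bisect each interval that contains at least two
jumps, and continue until none is left.  This ends in a finite
partition of $[0,1)$, whose members we call {\bi final}.  Let $I_j$ be
the final interval containing $s_j$.  On $I_j$ the function $q$ takes
only the values $a_{j-1}$ and $a_j$, and on any other final interval
$I$ it has a constant value $a_I$.  Set $\beta_j=|I_j|$ and
$w=\sum|I|a_I$, summed over these other intervals.  Let $D$ be the sum
of the lengths of all the intervals that were bisected.  Then
(\ref{d-z}) holds with $y_j$ the average of $q$ over $I_j$.

Given $x_1\cd x_k$, put $x_{I_j}=x_j$, and put $x_I=a_I$ for the other
final intervals.  If $J$ was bisected into $J'$ and $J''$, put
$x_J=\frac12(x_{J'}+x_{J''})$.  Then $x_{[0,1)}=\Phi(x_1\cd x_k)$ and
$$
|J|f(x_J)\le|J|+|J'|f(x_{J'})+|J''|f(x_{J''}).
$$
Summing over the bisected intervals and using $f(a_I)\le0$ gives
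(\ref{d-f}).

For (\ref{d-two}), note that the dyadic intervals $J$ with
$s_j\in J\subseteq I_j$ have total length $2\beta_j$.  Take these for
all $j\in S$, together with the bisected intervals.  They are distinct
and have total length $D+2\sum_{j\in S}\beta_j$.  Each contains some
$s_j$ with $j\in S$, because a bisected interval contains at least two
jumps.  So at most $\min\{2^l,\#S\}$ of them have length $2^{-l}$, and
(\ref{d-two}) follows from~\eqref{kappa-sum}.

For (\ref{d-one}), let $J$ be bisected or final and let $k(J)$ be the
number of jumps in $J$.  Let $W(J)|J|$ be the sum of the lengths of
those bisected intervals and those $I_j$ that are contained in $J$.
If $k(J)=0$ then $W(J)=0$.  We claim that $W(J)\le\kappa(k(J))-1$
otherwise.  If $k(J)=1$ both sides equal $1$.  If $k(J)\ge2$ then
$W(J)=1+\frac12(W(J')+W(J''))$, and we may assume the claim for the
halves $J'$ and $J''$.  When both halves contain a jump, the claim for
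$J$ follows from~\eqref{kappa-rec}.  When only one does,
$$
W(J)\le1+\frac{\kappa(k(J))-1}{2}\le\kappa(k(J))-1,
$$
since $\kappa(k(J))\ge3$.  The case $J=[0,1)$ is (\ref{d-one}).
\end{proof}

\subsection{Lipschitz functions attaining the bound
$\kappa(d)$}\label{sec:lip}

This subsection is used only to construct extremal sets.  Let
$\Delta_d$ be the standard simplex in $\R^{d+1}$ and let $\{t\}$ be
the fractional part of $t$.  It is shown
in~\cite[Props~2.14 and 2.24]{DHR1} that
$$
E(x):=\sum_{l=0}^\infty2^{-l}S_l(x),\qquad
S_l(x):=\sum_{i=0}^d\{2^lx_i\},
$$
is approximately convex on $\Delta_d$.  It is nonnegative and vanishes
at the vertices.  Its maximum is $\kappa(d)$~\cite[Thm~2.27]{DHR1},
and it is a pointwise limit of Lipschitz approximately convex
functions~\cite[Prop.~3.6]{DHR1}.  We need a Lipschitz function that
reaches the maximum exactly.

\begin{prop}\label{lip}
Let $Y$ be a normed space of dimension $d\ge1$ and let $\eta>0$.
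There are an $\eta$-Lipschitz approximately convex function
$h\cn Y\to[0,\infty)$ and a finite set $V\subset Y$ such that $h=0$ on
$V$, $0\in\conv(V)$, and $h(0)=\kappa(d)$.
\end{prop}

\begin{lemma}\label{calm}
There are $\alpha\in\Delta_d$ and $L>0$ such that
$E(\alpha)=\kappa(d)$ and
$E(x)\ge\kappa(d)-L\|x-\alpha\|_\infty$ for all $x\in\Delta_d$.
\end{lemma}

\begin{proof}
Let $2^m\le d<2^{m+1}$.  Choose $q_0\cd q_d\in\{1,2\}$ with sum
$2^{m+1}+1$, and set
$$
\gamma_i=\frac{2^i}{2^{d+1}-1},\qquad
\alpha_i=\frac{q_i-\gamma_i}{2^{m+1}}\qquad(0\le i\le d).
$$
The $\gamma_i$ lie in $(0,1)$ and sum to $1$.  So $\alpha\in\Delta_d$
and $0<\alpha_i<2^{-m}$, whence $S_l(\alpha)=2^l\le d$ for $l\le m$.
For $l=m+1+j$ with $j\ge0$ we have $\{2^l\alpha_i\}=1-\gamma_{i+j}$,
the index being read modulo $d+1$, whence $S_l(\alpha)=d$.  Thus
$E(\alpha)=m+1+d/2^m=\kappa(d)$.

The numbers $\{2^l\alpha_i\}$ take finitely many values, none of them
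zero.  So there is $\theta>0$ with $\dist(2^l\alpha_i,\Z)\ge\theta$
for all $i$ and $l$.  Given $x\ne\alpha$, let $r\ge0$ be the least
integer with $2^r\|x-\alpha\|_\infty\ge\theta$.  For $l<r$ we have
$[2^lx_i]=[2^l\alpha_i]$ for all $i$, and so
$S_l(x)=2^l-\sum_i[2^lx_i]=S_l(\alpha)$.  Therefore
$$
E(\alpha)-E(x)\le\sum_{l\ge r}2^{-l}d
\le\frac{2d}{\theta}\|x-\alpha\|_\infty.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lip}]
Choose an injective affine map $\varphi\cn\Delta_d\to Y$ with
$\varphi(\alpha)=0$.  After a dilation,
$\eta\|\varphi(x)\|\ge L\|x-\alpha\|_\infty$ for all $x$.  Let $V$ be
the image of the set of vertices, and put
$$
h(y):=\inf_{x\in\Delta_d}\bigl(E(x)+\eta\|y-\varphi(x)\|\bigr).
$$
The expression in parentheses is approximately convex in $(x,y)$, so
$h$ is approximately convex.  Clearly $h$ is $\eta$-Lipschitz,
nonnegative, and zero on $V$.  Lemma~\ref{calm} gives
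$h(0)=\kappa(d)$.
\end{proof}

\section{The Convex Hull of an Approximately Convex Set}

Throughout, $\dim X=n\ge2$.  Taking the closure of a set preserves
approximate convexity and does not change distances to the set.  So in
\S\S\ref{sec:deform}, \ref{sec:upper} and~\ref{sec:strict} we let $A$
be a closed approximately convex set, and write
$$
f(x):=\dist(x,A),\qquad P(x):=\{c\in A:\|x-c\|=f(x)\}.
$$
The sets $P(x)$ of nearest points are nonempty and $f$ is
$1$-Lipschitz.  Comparing the midpoint of $x$ and $y$ with the
midpoint of their nearest points shows that $f$ is approximately
convex~\cite[Prop.~2.1]{DHR1}.

\subsection{Deforming a segment toward the set}\label{sec:deform}

For $a,b\in A$ let $T(a,b)$ be the union of the possibly degenerate
triangles $\conv\{p,c,c'\}$ with $p\in[a,b]$ and $c,c'\in P(p)$.  The
admissible triples $(p,c,c')$ form a compact set, so $T(a,b)$ is
compact.  It contains $[a,b]$.

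\begin{lemma}\label{triangles}
We have $f\le2$ on $T(a,b)$.  If $x\in T(a,b)\setminus[a,b]$ and
$f(x)=2$, then there are $c,c'\in P(x)$ with $\|c-c'\|=4$.
\end{lemma}

\begin{proof}
Write $x=rp+sc+s'c'$ as a convex combination with $s\ge s'$.  By
Lemma~\ref{segment}, $\|p-c\|=\|p-c'\|\le2$.  Thus
$$
f(x)\le\|x-c\|\le r\|p-c\|+s'\|c'-c\|\le2r+4s'\le2.
$$
If $f(x)=2$ and $x\ne p$, this forces $s=s'>0$ and $\|c-c'\|=4$.  The
same estimate then applies to $c'$, so both $c$ and $c'$ are in
$P(x)$.
\end{proof}

\begin{prop}\label{deform}
Let $a,b\in A$ and $\e>0$.  There is a compact set
$Q\subseteq T(a,b)\cup\{f\le7/4\}$ such that for every $\eta>0$ there
is a continuous map $H\cn[0,1]^2\to X$ with the following properties.
\begin{enumerate}
\item $H(t,0)=(1-t)a+tb$, $H(0,\tau)=a$ and $H(1,\tau)=b$ for all
$t,\tau$.
\item $f(H(t,1))\le1+\e$ for all $t$.
\item Every value of $H$ is within distance $\eta$ of $Q$.
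\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $r\ge1$ with $3\cdot2^{-r}\le2\e$, and let
$$
Q:=T(a,b)\cup\{x:f(x)\le7/4,\ \dist(x,[a,b])\le2+r\}.
$$
The map $H$ will be a concatenation of $r+1$ straight-line homotopies.

Divide $[a,b]$ into $M\ge\|b-a\|$ equal parts by points
$a=p_0\cd p_M=b$, and choose $c_i\in P(p_i)$.  Then $c_0=a$, $c_M=b$,
and $\|c_i-c_{i+1}\|\le5$.  If $M$ is large, then for every $i$ the
set $\conv\{p_i,p_{i+1},c_i,c_{i+1}\}$ lies within $\eta$ of $T(a,b)$.
Otherwise we could pass to a sequence of exceptions along which $p_i$
and $p_{i+1}$ tend to a point $p\in[a,b]$, while $c_i$ and $c_{i+1}$
tend to points $c,c'$.  These limits lie in $P(p)$, so the sets would
converge to a triangle contained in $T(a,b)$, which is a
contradiction.  The first homotopy moves each $[p_i,p_{i+1}]$ linearly
onto $[c_i,c_{i+1}]$.  It stays within $\eta$ of $T(a,b)$.

Now suppose we have a polygonal path with vertices in $A$ and edges of
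length at most $\ell\le5$.  For each edge $[c,c']$, with midpoint $q$,
choose $c''\in A$ with $\|q-c''\|\le1$.  Move $q$ linearly to $c''$,
keeping $c$ and $c'$ fixed.  The new edges $[c,c'']$ and $[c'',c']$
have length at most $\ell/2+1$.  The motion sweeps out the triangles
$\conv\{c,q,c''\}$ and $\conv\{c',q,c''\}$.  The convex function
$x\mapsto\|x-c\|+\|x-c''\|$ is at most $\ell/2+1$ at the vertices of
the first triangle, and hence throughout it.  So on this triangle
$$
f\le\frac12\Bigl(\frac\ell2+1\Bigr)\le\frac74,
$$
and the same holds on the second.

Apply this step $r$ times, starting from the path $c_0\cd c_M$.  That
path is within $2$ of $[a,b]$, and each step increases the distance by
at most $1$.  So these $r$ homotopies stay in $Q$.  The final path has
its vertices in $A$ and edges of length at most
$2+3\cdot2^{-r}\le2+2\e$.  Therefore $f\le1+\e$ along it.
\end{proof}

\subsection{The sharp upper bound for all norms}\label{sec:upper}

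The following reduces the number of segments from $n$ to $n-1$.  It is
stated so as to cover the case of equality as well.

\begin{thm}\label{reduce}
Let $z\in\conv(A)$ satisfy $f(z)\ge\kappa(n-1)$ and
$f(z)>\kappa(n)-1$.  Then for $1\le j\le n-1$ there are numbers
$\beta_j>0$, points $b_j,b_j'\in A$, and points
$$
x_j\in T(b_j,b_j')\cup\{f\le7/4\}
$$
such that the vectors $b_j'-b_j$ are linearly independent and, for all
$c_1\cd c_{n-1}\in A$,
\begin{equation}\label{key}
f(z)\le\kappa(n-1)+\biggl\|\sum_{j=1}^{n-1}\beta_j(c_j-x_j)\biggr\|
-2\sum_{j=1}^{n-1}\beta_j.
\end{equation}
\end{thm}

We use a standard consequence of the homotopy invariance of the
Brouwer degree~\cite[Ch.~1]{Deimling}.  Let
$\Psi_\tau\cn[0,1]^n\to X$, $0\le\tau\le1$, be a homotopy in which
$\Psi_0$ is the restriction of an affine bijection $\R^n\to X$.  If
$z$ is in the image of $\Psi_0$ but not in that of $\Psi_1$, then
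$z=\Psi_\tau(t)$ for some $\tau$ and some $t$ on the boundary of the
cube.

\begin{proof}
By Carath\'eodory's Theorem $z=\sum_{i=0}^k\alpha_ia_i$ is a convex
combination, with positive coefficients, of affinely independent
points of $A$.  Here $k\le n$, and $k\ge1$ because $f(z)>0$.  Let
$\Phi$, $\beta_j$, $D$ and $y_j$ be as in Proposition~\ref{decomp}.
Parts (\ref{d-z})--(\ref{d-two}) of that proposition and
Lemma~\ref{segment} give $f(z)\le D+2\sum_j\beta_j\le\kappa(k)$.  So
$k=n-1$ or $k=n$.

We claim that $z=\Phi(x_1\cd x_k)$ for points $x_j$ and a set
$S\subseteq\{1\cd k\}$ with $\#S=n-1$ such that
\begin{equation}\label{claim}
x_j\in T(a_{j-1},a_j)\cup\{f\le7/4\}\quad(j\in S),\qquad
x_j\in A\quad(j\notin S).
\end{equation}
If $k=n-1$ we can take $x_j=y_j$.

Let $k=n$.  Fix $\e>0$ with $\kappa(n)-1+\e<f(z)$, and let $Q_j$ be
the compact set that Proposition~\ref{deform} assigns to $a_{j-1}$,
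$a_j$ and $\e$.  Given $\eta>0$, let $H_j$ be the corresponding
homotopy, and define
$$
\Psi_\tau(t_1\cd t_n):=\Phi\bigl(H_1(t_1,\tau)\cd H_n(t_n,\tau)\bigr).
$$
The vectors $\beta_j(a_j-a_{j-1})$ form a basis of $X$, so $\Psi_0$ is
the restriction of an affine bijection.  Its image contains $z$.  On
the other hand, parts (\ref{d-f}) and (\ref{d-one}) of
Proposition~\ref{decomp} give
$$
f(\Psi_1(t))\le D+(1+\e)\sum_{j=1}^n\beta_j\le\kappa(n)-1+\e<f(z)
$$
for all $t$, so $z$ is not in the image of $\Psi_1$.  Hence
$z=\Psi_\tau(t)$ for some $\tau$ and some $t$ having a coordinate
$t_i\in\{0,1\}$.  Thus $z=\Phi(x_1\cd x_n)$, where each $x_j$ is
within $\eta$ of $Q_j$ and $x_i\in\{a_{i-1},a_i\}$.  The sets $Q_j$
do not depend on $\eta$.  Let $\eta\to0$ along a sequence for which
$i$ is constant and the points $x_j$ converge.  The limits
satisfy~\eqref{claim} with $S=\{1\cd n\}\setminus\{i\}$, which proves
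the claim.

Now take any $c_j\in A$ for $j\in S$, and put $c_j=x_j$ for
$j\notin S$.  Parts (\ref{d-f}) and (\ref{d-two}) of
Proposition~\ref{decomp} give
$$
f(\Phi(c_1\cd c_k))\le D\le\kappa(n-1)-2\sum_{j\in S}\beta_j.
$$
Also $\Phi(c_1\cd c_k)-z=\sum_{j\in S}\beta_j(c_j-x_j)$ and $f$ is
$1$-Lipschitz.  Setting $b_j=a_{j-1}$ and $b_j'=a_j$ and renumbering
$S$, we obtain~\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By scaling we may take $\delta=1$; the case $\delta=0$ follows by
letting $\delta\to0$.  We may also assume $A$ is closed.  Suppose that
$f(z)>\kappa(n-1)$ for some $z\in\conv(A)$.  By~\eqref{kappa-gap},
Theorem~\ref{reduce} applies.  Choose $c_j\in P(x_j)$.  Then
$\|c_j-x_j\|\le2$ by Lemma~\ref{triangles}, and~\eqref{key} gives
$f(z)\le\kappa(n-1)$, a contradiction.  The sharpness
is~\cite[Thm~3.5]{DHR1}, and it also follows from
Theorem~\ref{equality}(\ref{eq-unbd}).
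\end{proof}

\subsection{Sets for which equality holds}\label{sec:extremal}

As in~\cite[Thm~3.5]{DHR1}, the examples are regions above the graph
of an approximately convex function on a hyperplane.  In view of the
upper bound just proved, it is enough to check that
$d_H(\conv(A),A)\ge\kappa(n-1)$.

\begin{proof}[Proof of Theorem~\ref{equality}(\ref{eq-vertex})]
Let $u$ be a vertex, let $\lambda$ be in the relative interior of
$N(u)$, and let $Y=\ker\lambda$.  Restriction to $Y$ is an affine
bijection from $\{\mu\in X^*:\mu(u)=1\}$ onto $Y^*$, and it maps
$N(u)$ onto a neighborhood of $0$.  So there is $\eta>0$ with
$$
\|y+tu\|\ge t+\eta\|y\|\qquad(y\in Y,\ t\in\R).
$$
Take $h$ and $V$ from Proposition~\ref{lip} for this $Y$ and $\eta$.
Let $M$ be the maximum of $h$ on $\conv(V)$, and put
$$
A:=\{y+tu:y\in\conv(V),\ h(y)\le t\le M\}.
$$
This set is compact.  If $y+tu$ is the midpoint of two of its points,
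then $h(y)\le t+1$, so the point $y+\max\{t,h(y)\}u$ of $A$ is within
distance $1$ of it.  Thus $A$ is approximately convex.  Since
$V\subseteq A$, we have $0\in\conv(A)$.  Finally every point of $A$
satisfies
$$
\|y+tu\|\ge h(y)+\eta\|y\|\ge h(0)=\kappa(n-1).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equality}(\ref{eq-unbd})]
Let $u$ be any unit vector, let $\lambda\in N(u)$, and let
$Y=\ker\lambda$.  Fix a unit vector $e\in Y$ and $\xi\in N(e)$.  For
$k\ge1$ take $h_k$ and $V_k$ from Proposition~\ref{lip} with
$\eta=2^{-k-2}$.  For numbers $R_k\ge0$ to be chosen, put
$$
\ell_k(y):=-2^{-k}\bigl(\xi(y)+\tfrac38R_k\bigr),\qquad
g_k(y):=\ell_k(y)+h_k(y-R_ke),
$$
and $W_k:=V_k+R_ke$.  Each $g_k$ is approximately convex and
$2^{1-k}$-Lipschitz on $Y$, and $g_k=\ell_k$ on $W_k$.

Let $R_1=0$, and suppose $R_1\cd R_{k-1}$ have been chosen.  For $j<k$
we have, as $R_k\to\infty$,
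\begin{align*}
g_k&=-\tfrac{11}{8}2^{-k}R_k+O(1)&&\text{on }W_k,\\
g_j&\le-\tfrac342^{-j}R_k+O(1)\le-\tfrac322^{-k}R_k+O(1)
  &&\text{on }W_k,\\
g_k&\le-\tfrac182^{-k}R_k+O(1)&&\text{on }W_j.
\end{align*}
So we can choose $R_k$ so large that $g_k\ge g_j$ on $W_k$ and
$g_k\le g_j$ on $W_j$ for all $j<k$.  Then $g:=\sup_kg_k$ equals
$\ell_k$ on $W_k$ for each $k$.  In particular $g$ is finite
somewhere, so it is finite and $1$-Lipschitz on $Y$.  As a supremum of
approximately convex functions it is approximately convex.  Hence
$$
A:=\{y+tu:y\in Y,\ t\ge g(y)\}
$$
is closed, unbounded and approximately convex.

Let $p_k=R_ke$.  Since $p_k\in\conv(W_k)$ and $\ell_k$ is affine, the
point $z_k:=p_k+\ell_k(p_k)u$ is in $\conv(A)$.  Let $y+tu\in A$ and
$w=y+tu-z_k$.  Then $\|y-p_k\|=\|w-\lambda(w)u\|\le2\|w\|$.  As
$g_k(p_k)=\ell_k(p_k)+\kappa(n-1)$,
$$
\|w\|\ge\lambda(w)=t-\ell_k(p_k)\ge g_k(y)-\ell_k(p_k)
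\ge\kappa(n-1)-2^{2-k}\|w\|.
$$
Therefore $\dist(z_k,A)\ge\kappa(n-1)/(1+2^{2-k})$, which tends to
$\kappa(n-1)$.
\end{proof}

\subsection{Strict inequality for smooth and for strictly convex
norms}\label{sec:strict}

Both kinds of norm have the property that, for nonzero $v$ and $w$,
\begin{equation}\label{faces}
N(v)\cap N(w)\ne\varnothing\quad\text{implies}\quad N(v)=N(w).
\end{equation}
In the smooth case the two sets are single points, and in the strictly
convex case $v$ must be a positive multiple of $w$.  We use nothing
else about the norm.

\begin{proof}[Proof of Theorem~\ref{equality}(\ref{eq-strict})]
We may assume $A$ is closed.  If $A$ is also bounded, then $f$ attains
its maximum on the compact set $\conv(A)$, so the second assertion
follows from the first.  Suppose then that $f(z)=\kappa(n-1)$ for some
$z\in\conv(A)$.  We will find a vertex of the unit ball.

Since $n\ge3$, Theorem~\ref{reduce} applies by~\eqref{kappa-gap}.
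With $B:=\sum_j\beta_j$ it gives
\begin{equation}\label{tight}
\biggl\|\sum_{j=1}^{n-1}\beta_j(c_j-x_j)\biggr\|\ge2B
\quad\text{for all }c_1\cd c_{n-1}\in A.
\end{equation}
Take $c_j\in P(x_j)$, so that $\|c_j-x_j\|\le2$.  Then~\eqref{tight}
forces $f(x_j)=2$ for all $j$, and hence $x_j\in T(b_j,b_j')$.
Moreover a functional norming the sum in~\eqref{tight} norms every
$c_j-x_j$.  There are at least two indices, and the points
$c_j\in P(x_j)$ can be chosen independently of one another.  So
by~\eqref{faces} the set
$$
N:=N(c-x_j),\qquad c\in P(x_j),
$$
depends neither on $j$ nor on $c$.

Next we show that $x_j\in[b_j,b_j']$.  If not, Lemma~\ref{triangles}
gives $c,c'\in P(x_j)$ with $\|c-c'\|=4$.  Any $\mu\in N(c-c')$ then
has $\mu(c-x_j)=2$ and $\mu(c'-x_j)=-2$, contradicting
$N(c-x_j)=N(c'-x_j)$.  So $x_j=b_j+t_je_j$, where $e_j:=b_j'-b_j$.
Also $0<t_j<1$, because $x_j\notin A$.

Let $W$ be the span of $e_1\cd e_{n-1}$.  We claim that
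\begin{equation}\label{positive}
\text{for each nonzero $v\in W$ there is $\lambda\in N$ with
$\lambda(v)>0$.}
\end{equation}
Write $v=\sum_j\beta_jv_je_j$ and fix $i$ with $v_i\ne0$.  For each
positive integer $l$ choose $\sigma_l$ with
$$
0<\sigma_l\le2^{-l}/|v_i|,\qquad t_i+\sigma_lv_i\in2^{-l}\Z.
$$
For large $l$ each point $x_j^l:=x_j+\sigma_lv_je_j$ lies in
$[b_j,b_j']$.  By Lemma~\ref{segment}, $f(x_j^l)\le2$ for all $j$ and
$f(x_i^l)\le2-2^{1-l}$.  Choose $c_j^l\in P(x_j^l)$, and let
$\lambda_l$ norm the vector
$$
w_l:=\sum_j\beta_j(c_j^l-x_j)=\sum_j\beta_j(c_j^l-x_j^l)+\sigma_lv.
$$
By~\eqref{tight},
$$
2B\le\lambda_l(w_l)\le2B-\beta_i2^{1-l}+\sigma_l\lambda_l(v),
$$
and therefore $\lambda_l(v)\ge2\beta_i|v_i|$.  Pass to a subsequence
along which $\lambda_l\to\lambda$ and $c_j^l\to c_j$ for each $j$.
Then $c_j\in P(x_j)$, $\|\lambda\|=1$, and
$\sum_j\beta_j\lambda(c_j-x_j)\ge2B$.  So $\lambda$ norms each
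$c_j-x_j$, that is, $\lambda\in N$.  As $\lambda(v)>0$, this
proves~\eqref{positive}.

Since $\dim W=n-1$, if $N$ had affine dimension less than $n-1$ there
would be a nonzero $v\in W$ for which $\lambda(v)$ is the same for all
$\lambda\in N$.  This is impossible, by~\eqref{positive} applied to
$v$ and to $-v$.  Hence $\frac12(c-x_1)$ is a vertex of the unit ball
for any $c\in P(x_1)$.
\end{proof}

\begin{remark}
The comparison of two different indices is where $n\ge3$ is essential.
In the plane there is only one segment, and the seven point set
of~\cite{DHR1} shows that the conclusion fails there.\qed
\end{remark}

\subsection{An example with a nonsymmetric ball}\label{sec:example}

The symmetry of the unit ball entered the proof of Theorem~\ref{main}
in \S\ref{sec:deform}.  It cannot be dropped.

\begin{example}
We give a compact set $A\subset\R^2$ and a convex body $K$, with $0$
in its interior, such that $q+K$ meets $A$ for every
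$q\in\frac12(A+A)$, while $z+2K$ misses $A$ for some $z\in\conv(A)$.
By Theorem~\ref{main} this cannot happen if $K=-K$.  In coordinates
$(s,t)$ let
$$
K_0=\{|s|\le t\le1\},\quad
\Omega=\{0\le t\le5-|s|\},\quad
O=\{|s|<t<9/4\},
$$
and
$$
A=\{(-5,0),(5,0),(1,1)\}\cup\{(s,t)\in\Omega\setminus O:t\ge3/2\}.
$$
Thus $A\subset\Omega\setminus O$.  Let $q=(s,t)\in\Omega$ be the
midpoint of two distinct points of $A$.  We check that $q+K_0$ meets
$A$.  If the two points are $(\pm5,0)$, then $q+(1,1)\in A$.  If
exactly one of them is $(\pm5,0)$, then $|s|\ge t\ge1/2$, and if
neither is, then $t\ge5/4$.  In these last two situations there are
three possibilities.
\begin{enumerate}
\item If $q\in O$, then $t\ge5/4$ and $(s,9/4)\in A\cap(q+K_0)$.
\item If $q\notin O$ and $t\ge3/2$, then $q\in A$.
\item Otherwise $1/2\le t<3/2$ and $t\le|s|\le5-t$.  There is then an
$s'$ with $3/2\le|s'|\le7/2$ and $|s'-s|\le3/2-t$, and
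$(s',3/2)\in A\cap(q+K_0)$.
\end{enumerate}
The point $z=(0,1/8)$ is in $\conv(A)$, and the compact set $z+2K_0$
is contained in the open set $O$.  So we can take $K$ to be the sum of
$K_0$ and a sufficiently small disk centered at the origin.\qed
\end{example}

\end{document}
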